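\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\sF}{\mathcal F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Dom}{\mathcal D}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Sums of weakly nilpotent operators]{Sums and polynomials of weakly nilpotent self-adjoint operators in Hilbert $C^*$-modules}
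\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch and Mesland proved sum theorems for self-adjoint regular operators whose commutator is relatively bounded. We ask for a relative bound only for commutators of length greater than $r$, where $r$ is arbitrary. We prove that the sum of squares $X_1^2+\dots+X_n^2$ of such a system is self-adjoint and regular on the intersection of the domains of its summands. We then determine exactly which noncommutative polynomials of degree at most $r$ in the $X_j$ are closed on their natural domain. The principal part has to be injective in a cone of irreducible representations of a nilpotent Lie group, and this cone is given by lower bounds of quadratic expressions in the commutators. Thus the $L^2$-estimates of Rothschild and Stein and the Helffer--Nourrigat criterion are theorems of operator theory, valid without a manifold, a symbol calculus or smoothness.
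\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about unbounded operators is whether their sum is closed, or self-adjoint, on the intersection of their domains. If the operators do not commute, one needs some control of their commutators. Two kinds of control have been studied, in two separate fields. We recall both and then state a theorem which covers them simultaneously.

\subsection{Operator theoretic history of the problem}
The abstract sum theorems assume that the commutator is small. For sectorial operators in Banach spaces see \cite{DPG,DV,PS}. In a Hilbert $C^*$-module self-adjointness has to be supplemented by regularity, and the question arises in the construction of the unbounded Kasparov product \cite{Mes,KL,MR}. The reference result there is due to Lesch and Mesland \cite{LM}. Besides a domain condition they assume
\begin{equation}\label{eq.LM}
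\inn{Zx,Zx}\le C\bigl(\inn{x,x}+\inn{Sx,Sx}+\inn{Tx,Tx}\bigr),
\end{equation}
where $Z$ is the commutator or the anticommutator of $S$ and $T$. They prove that $S^2+T^2$, and in the second case $S+T$, is self-adjoint and regular on the natural domain. Later work has relaxed the conditions for the Kasparov product \cite{vdD} while relying on this sum theorem.

The estimate \eqref{eq.LM} already fails for $S=-i\partial_x$ and $T=\eta x$ in the module $C_0(\R_\eta,L^2(\R_x))$. In this example $S^2+T^2$ is closed on its natural domain, whereas $S+iT$ is not. So beyond \eqref{eq.LM} the answer depends on the polynomial, and one should look for a criterion.

\subsection{History of the problem for differential operators}
For smooth vector fields $X_j$ the commutators need not be small. It suffices that those of length at most $r$ span the tangent space. Then $\sum X_j^2$ is hypoelliptic \cite{Hor} and dominates every $X_jX_k$ \cite{RS}. On a graded nilpotent group, Helffer and Nourrigat \cite{HN79} proved that a homogeneous invariant operator satisfies such maximal estimates if and only if it is injective in all nontrivial irreducible representations. For general vector fields they conjectured the same with a certain cone of representations \cite{HN85}. This was proved by Androulidakis, Mohsen and Yuncken \cite{AMY}, and in microlocal form by Mohsen \cite{Moh2}. For pseudodifferential systems see \cite{Nou}, and for representations of Lie groups see \cite{tER}.

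These theorems rest on the geometry of an underlying manifold or group. Mohsen's abstract theorem \cite{Moh1} starts from a given pseudodifferential calculus. Villani \cite{Vil} uses iterated commutators of abstract Hilbert space operators, but for coercivity estimates rather than for domains.

\subsection{The main results}
Let $X_1,\dots,X_n$ be self-adjoint regular operators in a Hilbert $C^*$-module $E$, and let $Y_\al$ be their iterated commutators of length at most $r$. Roughly, we call the system \emph{weakly nilpotent of step $r$} if the commutator of any two $Y_\al$ is bounded relative to the family $(Y_\al)$, and if the resolvents of the $Y_\al$ preserve a common dense domain (Definition \ref{d.system}). The weakly commuting pairs of \cite{LM} are systems of step one.

\begin{theorem}\label{t.1}
For a weakly nilpotent system of any step, $\Delta=X_1^2+\dots+X_n^2$ is self-adjoint and regular on $\bigcap_j\Dom(X_j^2)$. All products $X_jX_k$ are defined on this domain, and
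\[
\sum_{j,k}\inn{X_jX_kx,X_jX_kx}\le C\bigl(\inn{x,x}+\inn{\Delta x,\Delta x}\bigr).
\]
\end{theorem}

To such a system we attach a set $\Gamma$ of irreducible representations of a nilpotent Lie group, its \emph{cone} (Definition \ref{d.cone}).

\begin{theorem}\label{t.2}
Let $P=\sum_{|I|\le m}a_IX^I$ be a noncommutative polynomial of degree $m\le r$ with matrix coefficients. Then $P$ is closed on the common domain of the monomials $X^I$ if and only if its principal part is injective on the smooth vectors of every representation in $\Gamma$. In this case $P$ is regular, and it is self-adjoint if it is symmetric.
\end{theorem}

The full statement, Theorem \ref{t.main}, also allows coefficients in a noncommutative algebra which has bounded commutators with the $X_j$. As far as we know, both theorems are new for $r\ge2$ even in Hilbert space.

For $r=1$ they give the sum theorems of \cite{LM}, under the hypotheses of that paper. For vector fields on a closed manifold they give the $L^2$-estimates of \cite{RS} and \cite{AMY} (Section \ref{ss.vf}). In step two they yield a zero-one law: $S-iT$ is closed on $\Dom(S)\cap\Dom(T)$ if and only if $i[S,T]$ is bounded above by $S^2+T^2$ with relative form bound zero (Theorem \ref{t.steptwo}).

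There are two restrictions. The degree is at most $r$, and all generators have weight one, so that H\"ormander's drift term is not covered. The first restriction disappears for smooth systems, where $r$ can be increased at will.

Several ideas in the proof are borrowed. The auxiliary operator $N$ and the integrability theorem are Nelson's \cite{Nel}, and Lemma \ref{l.Kohn} adapts Kohn's argument \cite{Koh}. That a crude estimate which holds at all scales gives a sharp one is the guiding principle of \cite{NSW,Str}. Section \ref{s.max} is in the spirit of the limit operator method \cite{RRS}, and the induction in Lemma \ref{l.dist} goes back to \cite{HN79}.

\subsection{Outline}
Section \ref{s.main} contains the definitions, examples and the Main Theorem. In Section \ref{s.dom} we prove Theorem \ref{t.1} and construct a Sobolev scale in which each commutator has the expected order. In Section \ref{s.lim} we show that the rescaled systems converge to representations of a nilpotent group, and we identify the cone. Theorem \ref{t.2} is proved in Section \ref{s.max}, and Section \ref{s.appl} gives applications. The appendix supplies two lemmas on coadjoint orbits.

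\section{Weakly nilpotent systems and sums}\label{s.main}

\subsection{Notation}
Throughout, $E\ne0$ is a Hilbert module over a $C^*$-algebra $B$, and $\sL(E)$ is the algebra of adjointable operators \cite{Lan}. Inner products are linear in the second variable, and $\dl x:=\inn{x,x}$. Brackets of operators are always commutators.

Let $\g=\g_1\oplus\dots\oplus\g_r$ be a finite-dimensional graded real Lie algebra generated by $\g_1$. The top layers are allowed to vanish. Let $G$ be the simply connected group of $\g$, and let $\delta_t$ be the automorphism which acts as $t^w$ on $\g_w$. We fix a basis $y_\al\in\g_{w_\al}$ of $\g$, in which $y_1,\dots,y_n$ span $\g_1$.

For a unitary representation $\pi$ of $G$ and $v\in\g$ we define the self-adjoint operator $\pi(v)$ by $\pi(\exp tv)=e^{it\pi(v)}$. Thus $\pi([u,v])=i[\pi(u),\pi(v)]$. For a word $I=(j_1,\dots,j_m)$ in $1,\dots,n$ we put $|I|=m$, $X^I=X_{j_1}\cdots X_{j_m}$ and $\pi(y^I)=\pi(y_{j_1})\cdots\pi(y_{j_m})$.

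\subsection{Weakly nilpotent systems}
Let self-adjoint regular operators $Y_\al$ be given. We write $Y(v)=\sum c_\al Y_\al$ for $v=\sum c_\al y_\al$, and $X_j=Y_j$ for $j\le n$.

\begin{dfn}\label{d.system}
The $Y_\al$ form a \emph{weakly nilpotent system of step $r$} if there is a dense submodule $\sF\subset\bigcap_\al\Dom(Y_\al)$ with the following properties.
\begin{enumerate}
\item There are module maps $Z_{\al\be}:\sF\to E$ such that
\begin{equation}\label{eq.rel}
i\inn{Y_\al x,Y_\be x'}-i\inn{Y_\be x,Y_\al x'}=\inn{x,Z_{\al\be}x'},\qquad x,x'\in\sF.
\end{equation}
If $w_\al+w_\be\le r$, then $Z_{\al\be}=Y([y_\al,y_\be])$. If $w_\al+w_\be>r$, then
\begin{equation}\label{eq.bound}
\dl{Z_{\al\be}x}\le C_0\Bigl(\dl x+\sum_\gamma\dl{Y_\gamma x}\Bigr),\qquad x\in\sF.
\end{equation}
\item $(Y_\al+\lambda)^{-1}\sF\subset\sF$ for all $\al$ and all $\lambda\in i\R$ with $|\lambda|$ large enough.
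\end{enumerate}
\end{dfn}

\begin{remark}
(1) Given the $X_j$, one can take for $\g$ the free nilpotent Lie algebra of step $r$. The exact relations in (1) then say that the $Y_\al$ are the iterated commutators of the $X_j$. The $Y_\al$ need not be linearly independent.

(2) Nothing is assumed about commutators of the error terms in \eqref{eq.bound}, and $\sF$ need not be invariant under the $Y_\al$. Some domain condition like (2) is needed in view of Nelson's example \cite{Nel} of operators which commute on a common core while their closures do not.
\end{remark}

\subsection{Comparison to previous notions}\label{ss.ex}
(1) Let $(S,T)$ be weakly commuting in the sense of \cite{LM}. By \cite[Proposition 3.5]{LM} the domain of $ST-TS$ equals both $(S+\lambda)^{-1}\Dom(T)$ and $(T+\lambda)^{-1}\Dom(S)$. It is therefore invariant under both resolvents, and $(S,T)$ is a system of step one with $\g=\R^2$. A weakly anticommuting pair gives the weakly commuting pair $(S\sigma_1,T\sigma_2)$ in $E\oplus E$ \cite[Section 2.4]{LM}, where
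\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]

(2) Let the $X_j$ be symmetric first order differential or pseudodifferential operators on a closed manifold which satisfy H\"ormander's bracket condition. They generate a system of step $r$ for every large $r$, with $\sF$ the first Sobolev space.

(3) Consider a strongly continuous unitary representation of a Lie group on $E$ and a generating set of its Lie algebra. Again one obtains a system for every large $r$, with $\sF$ the module of $C^1$-vectors.

(4) Let $V\in W^{r,\infty}_{\rm loc}(\R)$ be real with $|V^{(r)}|\le C(1+|V|+\dots+|V^{(r-1)}|)$. Then $-i\partial_x,V,\dots,V^{(r-1)}$ form a system of step $r$ in $L^2(\R)$. Here commutators of greater length need not exist.

\subsection{The cone}
Let $A$ be a separable unital $C^*$-algebra which acts unitally on $E$. Let $\sA\subset A$ be a dense $*$-subalgebra whose elements preserve each $\Dom(X_j)$ and have bounded commutators with $X_j$. The case $A=\C$ is already of interest.

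A \emph{quadratic expression} $q$ is a finite family of pairs $(v_l,c_l)\in\g\times\R$. It defines a function on $\g^*$ and an operator in each representation:
\[
q(\eta)=\sum_l(\eta(v_l)-c_l)^2,\qquad \pi(q)=\sum_l(\pi(v_l)-c_l)^2 .
\]
For $a=a^*\in A$ let $e_\eps(a,q)$ be the largest number $e$ such that
\[
\inn{x,ax}+\sum_l\dl{(Y(\delta_\eps v_l)-c_l)x}\ge e\,\dl x\qquad\text{for all }x\in\sF,
\]
and put $e(a,q)=\liminf_{\eps\to0}e_\eps(a,q)$.

\begin{dfn}\label{d.cone}
The \emph{cone} $\Gamma$ consists of the pairs $(\sigma,\pi)$ of irreducible representations of $A$ and $G$, with $\pi$ nontrivial, such that
\begin{equation}\label{eq.cone}
\inf\spec\sigma(a)+\inf\spec\pi(q)\ge e(a,q)\qquad\text{for all }a\text{ and }q.
\end{equation}
\end{dfn}

Replacing $v_l$ by $\delta_tv_l$ does not change $e(a,q)$. Hence $\Gamma$ is invariant under $\pi\mapsto\pi\circ\delta_t$.

\subsection{The Main Theorem}
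We consider operators
\begin{equation}\label{eq.P}
P=\sum_{|I|\le m}a_IX^I,\qquad a_I\in M_{d'\times d}(\sA),\quad 1\le m\le r,
\end{equation}
and suppress the numbers $d,d'$ of components from the notation. The \emph{symbol} of $P$ at $(\sigma,\pi)$ is
\[
P_{\sigma,\pi}=\sum_{|I|=m}\sigma(a_I)\otimes\pi(y^I).
\]
It acts on the smooth vectors and on the distribution vectors of the representation $1\otimes\pi$ on $H_\sigma\otimes H_\pi$.

\begin{theorem}\label{t.main}
Let $(Y_\al)$ be a weakly nilpotent system of step $r$ in $E$.
\begin{enumerate}
\item The operator $\Delta=\sum X_j^2$ is self-adjoint and regular on $\bigcap_j\Dom(X_j^2)$. Put $\Lambda=(1+\Delta)^{1/2}$ and $E^s=\Dom(\Lambda^s)$. For $m\le\max(r,2)$ one has $E^m=\bigcap_{|I|=m}\Dom(X^I)$, and $X^I\Lambda^{-m}\in\sL(E)$ for $|I|\le m$. Moreover $Y_\al\Lambda^{-w_\al}\in\sL(E)$.
\item For $P$ as in \eqref{eq.P} the following are equivalent.
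\begin{enumerate}
\item $P$ is closed on $E^m$.
\item There is $C>0$ with $\dl{\Lambda^mx}\le C(\dl x+\dl{Px})$ for all $x\in E^m$.
\item For every $(\sigma,\pi)\in\Gamma$ the symbol $P_{\sigma,\pi}$ is injective on smooth vectors.
\end{enumerate}
\item If these conditions hold, then $P$ is regular on $E^m$. If $P$ is also symmetric, then it is self-adjoint.
\end{enumerate}
\end{theorem}

The proof proceeds in four steps.
\begin{enumerate}
\item We prove a subelliptic estimate for $\Delta$ with a small gain. Its constants are unchanged when the system is rescaled.
\item Applied at scale $2^{-k}$ to the part of the spectrum where $\Lambda\approx2^k$, this estimate shows that $Y_\al$ has order $w_\al$. Part (1) follows.
\item As the scale tends to zero, the errors \eqref{eq.bound} disappear and representations of $G$ remain. Their irreducible constituents make up $\Gamma$.
\item If (b) fails, then one of these constituents contains a distribution vector which is annihilated by the symbol. An induction on the step produces a smooth one.
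\end{enumerate}

\section{Domain considerations: the Sobolev scale of $\Delta$}\label{s.dom}

\subsection{Localization and rescaling}
Let $H$ be the direct sum of the Hilbert space localizations $E^\varphi$ over all states $\varphi$ of $B$. The representation of $\sL(E)$ on $H$ is isometric. Regular operators in $E$ induce closed operators in $H$, compatibly with adjoints and functional calculus \cite[Chapters 9, 10]{Lan}. An inequality between inner products holds in $B$ if and only if it holds in every $E^\varphi$. Hence the $Y_\al$ induce a weakly nilpotent system in each $E^\varphi$ and in $H$. Until Section \ref{ss.module} we work with a system in a Hilbert space $H$.

For $0<\eps\le1$ the operators $Y_{\al,\eps}=\eps^{w_\al}Y_\al$ form a system as well. A subscript $\eps$ will always refer to it. Since all weights are at most $r$, we have
\begin{equation}\label{eq.scale}
\|Z_{\al\be,\eps}x\|^2\le \eps^2C_0\Bigl(\|x\|^2+\sum_\gamma\|Y_{\gamma,\eps}x\|^2\Bigr)\qquad\text{if }w_\al+w_\be>r.
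\end{equation}
In this section the constants implied by $\lesssim$ depend only on $\g$ with its basis, on $r$, on $C_0$ and on Sobolev indices. \emph{So all estimates hold uniformly for the rescaled systems.}

\subsection{The auxiliary operator $N$}
Let $W\subset H$ be the completion of $\sF$ in the norm given by $|x|_1^2=\|x\|^2+\sum\|Y_\al x\|^2$. Let $N\ge1$ be the self-adjoint operator of this closed form, and let $W^s$ be its Hilbert scale, with norms $|x|_s=\|N^{s/2}x\|$. The relation \eqref{eq.rel} extends to $W=W^1$, and the $Z_{\al\be}$ are symmetric and bounded from $W$ to $H$.

\begin{lemma}\label{l.N}
Each $Y_\be$ maps $W^2$ to $W^1$, and $|Y_\be u|_1\lesssim|u|_2$.
\end{lemma}

\begin{proof}
For large $\lambda\in i\R$ put $K=\lambda(Y_\be+\lambda)^{-1}$ and $T=Y_\be K=\lambda(1-K)$. Then $K$ is a contraction, and adjoints are obtained by changing the sign of $\lambda$. Inserting $K^*x$ and $Kx'$ into \eqref{eq.rel} gives
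\[
i[Y_\al,T]=KZ_{\al\be}K\qquad\text{on }\sF.
\]
As $[Y_\al,K]=-\lambda^{-1}[Y_\al,T]$, we get $|Kx|_1\le|x|_1+C|\lambda|^{-1}|Kx|_1$. So $|Kx|_1\le2|x|_1$ for large $|\lambda|$. It follows that $T$ and $T^*$ preserve $W$, and that their commutators with $Y_\al$ are bounded from $W$ to $H$, uniformly in $\lambda$. For $u\in W^2$ we can therefore move $T$ through the form:
\[
|Tu|_1^2=\inn{Nu,T^*Tu}+O(|u|_1\,|Tu|_1).
\]
Since $\|T^*v\|=\|K^*Y_\be v\|\le|v|_1$, this yields $|Tu|_1\lesssim|u|_2$. Finally, $Tu\to Y_\be u$ in $H$ as $|\lambda|\to\infty$.
\end{proof}

Only the boundedness of the $Z_{\al\be}$ was used here. By duality and interpolation, $Y_\al:W^t\to W^{t-1}$ is bounded for $-1\le t\le2$, and $Z_{\al\be}:W^t\to W^{t-1}$ is bounded for $0\le t\le1$. With these extensions we have $i[Y_\al,Y_\be]=Z_{\al\be}$ and $N=1+\sum Y_\al^2$ on $W^1$. Hence
\begin{equation}\label{eq.NY}
i[N,Y_\be]=\sum_\al(Y_\al Z_{\al\be}+Z_{\al\be}Y_\al)\qquad\text{on }W^2.
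\end{equation}
The right hand side is bounded from $W^1$ to $W^{-1}$.

For $0<\tau\le1$ put $J=(1+\tau^2N)^{-1}$. The operator $\tau J^{1/2}$ is a contraction from $H$ to $W^1$ and from $W^{-1}$ to $H$. Therefore
\begin{equation}\label{eq.YJ}
[Y_\be,J]=\tau^2J[N,Y_\be]J=J^{1/2}B_\be J^{1/2},\qquad\|B_\be\|\lesssim1.
\end{equation}
As $\tau\to0$ this commutator tends to zero on $W$, hence strongly on $H$. We obtain a Friedrichs lemma.

\begin{cor}\label{c.Fr}
Let $D=\sum M_\al Y_\al$ with constant matrices $M_\al$. If $x$ and $Dx$ have components in $H$, then $Jx\to x$ and $DJx\to Dx$. In particular, $D$ is essentially self-adjoint on $\sF$ if the $M_\al$ are hermitian. Moreover $W=\bigcap_\al\Dom(Y_\al)$, and $W^2$ is dense in $\bigcap_j\Dom(X_j)$ for the joint graph norm.
\end{cor}

\subsection{A subelliptic estimate}
Let $\Delta$ be the self-adjoint operator of the form $\sum\|X_ju\|^2$ on $\bigcap_j\Dom(X_j)$. Put $\Lambda=(1+\Delta)^{1/2}$, and let $H^s$ be its Hilbert scale, with norms $\|u\|_s=\|\Lambda^su\|$. Set $\kappa=2^{-r}$.

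\begin{lemma}\label{l.Kohn}
We have $H^1\subset W^\kappa$ and $|u|_\kappa\lesssim\|u\|_1$.
\end{lemma}

\begin{proof}
We may assume that $u\in W^2$ and $\|u\|_1=1$. Put $\rho(Y)=\tau\|J^{1/2}Yu\|$. Let $X=X_j$ and $Y=Y_\al$ with $w_\al<r$. Then $Z=i[X,Y]$ is a linear combination of the $Y_\gamma$. With $v=JZu$ we have
\[
\|J^{1/2}Zu\|^2=\inn{v,Zu}=i\inn{Xv,Yu}-i\inn{Yv,Xu}.
\]
For $V\in\{X,Y\}$, formula \eqref{eq.YJ} and the boundedness of $Z$ and $[V,Z]$ from $H$ to $W^{-1}$ give
\[
Vv=JZVu+J^{1/2}f_V,\qquad\|f_V\|\lesssim\tau^{-1}.
\]
Both $ZJ^{1/2}$ and $JZJ^{-1/2}$ have norm $\lesssim\tau^{-1}$. For the second, pass to the adjoint and use Lemma \ref{l.N}. Hence
\[
|\inn{Xv,Yu}|\lesssim\tau^{-2}\rho(Y),\qquad|\inn{Yv,Xu}|\lesssim\tau^{-2}\rho(Y)+\tau^{-1},
\]
so that $\rho(Z)^2\lesssim\rho(Y)+\tau$. We have $\rho(X_j)\le\tau$ and $\g_{w+1}=[\g_1,\g_w]$. By induction on the weight, $\rho(Y_\al)\lesssim\tau^{2\kappa}$ for all $\al$. Using \eqref{eq.YJ} again,
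\[
\inn{u,\tau^2NJu}=\tau^2\inn{u,Ju}+\tau^2\sum_\al\inn{Y_\al u,Y_\al Ju}
\lesssim\tau^2+\sum_\al\bigl(\rho(Y_\al)^2+\tau\rho(Y_\al)\bigr)\lesssim\tau^{4\kappa}.
\]
Integrating against $\tau^{-2\kappa-1}d\tau$ over $(0,1)$ gives $\inn{u,N^\kappa u}\lesssim1$.
\end{proof}

\begin{lemma}\label{l.hypo}
Let $L=2^{r+1}+2$. If $u\in H^L$, then $u\in W^{1+\kappa}$, $X_ju\in W$ and $Y_\al u\in H^1$, and
\[
|u|_{1+\kappa}+\sum_j|X_ju|_1+\sum_\al\|Y_\al u\|_1\lesssim\|u\|_L.
\]
\end{lemma}

\begin{proof}
Let $f\in W$, $\mu\ge1$ and $0<\delta\le1$. Let $u\in W$ solve $(\mu+\Delta+\delta N)u=f$ in the form sense. Lemma \ref{l.N}, applied to suitable positive multiples of the $Y_\al$, shows that $v=Y_\be u$ lies in $W$ for every $\be$. Thus $u\in W^2$. We apply $Y_\be$ to the equation, commute as in \eqref{eq.NY}, and pair with $v$. This gives
\begin{multline*}
\mu\|v\|^2+\sum_j\|X_jv\|^2+\delta|v|_1^2\\
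\le|f|_1\|v\|+C\sum_j\bigl(\|X_jv\|\,|u|_1+\|v\|\,|X_ju|_1\bigr)+C\delta|v|_1|u|_1 .
\end{multline*}
Here $|X_ju|_1\lesssim|u|_1+\sum_\al\|X_jY_\al u\|$. Sum over $\be$ and add the inequality $\mu\|u\|^2\le\|f\|\,\|u\|$. For a fixed $\mu$, depending only on the structure constants, we obtain
\begin{equation}\label{eq.res}
|u|_1+\sum_j|X_ju|_1+\sum_\al\|Y_\al u\|_1\lesssim|f|_1,
\end{equation}
uniformly in $\delta$. Put $R=(\mu+\Delta)^{-1}$. Since $W$ is dense in $H^1$, the solution converges weakly to $Rf$ as $\delta\to0$. So \eqref{eq.res} holds for $u=Rf$.

By Lemma \ref{l.Kohn}, $R$ maps $H$ to $W^\kappa$. For $f\in W$ the same lemma and \eqref{eq.res} give $Y_\al Rf\in W^\kappa$. Then $NRf=Rf+\sum Y_\al Y_\al Rf$ lies in $W^{\kappa-1}$, so $R$ maps $W^1$ boundedly to $W^{1+\kappa}$. By interpolation $R:W^t\to W^{t+\kappa}$ is bounded for $0\le t\le1$. Hence $R^{2^r}$ maps $H$ to $W$, and one more application of $R$ proves the lemma.
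\end{proof}

\subsection{The order of the commutators}
For $k\ge0$ let $Q_k$ be the spectral projection of $\Lambda$ for the interval $[2^k,2^{k+1})$.

\begin{prop}\label{p.order}
For integers $0\le l\le r+1-w_\al$ we have
\begin{equation}\label{eq.Bern}
\|\Lambda^lY_\al Q_k\|\lesssim2^{k(l+w_\al)}.
\end{equation}
Consequently $Y_\al$ extends to a bounded map $H^t\to H^{t-w_\al}$ for $w_\al-r-1<t<r+1$.
\end{prop}

\begin{proof}
Suppose that \eqref{eq.Bern} holds for given $\al$ and $l$. By symmetry of $Y_\al$,
\[
\|Q_{k'}Y_\al Q_k\|\lesssim2^{w_\al\min(k,k')-l|k-k'|}.
\]
Schur's test then shows that
\begin{equation}\label{eq.Schur}
Y_\al:H^t\to H^{t-w_\al}\quad\text{is bounded for }-l<t<l+w_\al.
\end{equation}
So it suffices to prove \eqref{eq.Bern}.

Let $u\in Q_kH$ and $\eps=2^{-k}$. On $Q_kH$ we have $\Delta_\eps=\eps^2\Delta\le4$. Lemma \ref{l.hypo} for the rescaled system therefore gives \eqref{eq.Bern} for $l=0$ and $l=1$.

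Now let $l\ge1$, and assume \eqref{eq.Bern} for all admissible exponents up to $l$. Let $Y=Y_\al$ have weight $w$ with $w+l\le r$. Put $Y_j'=i[X_j,Y]$ and $Y_j''=i[X_j,Y_j']$. Since $u$ and $X_ju$ lie in $W$, the commutation relations give
\begin{equation}\label{eq.DY}
\sum_jX_jX_jYu=Y\Delta u+\sum_j\bigl(-2iX_jY_j'u+Y_j''u\bigr)\qquad\text{in }W^{-1}.
\end{equation}
We claim that each term on the right lies in $H^{l-1}$ and has norm $\lesssim2^{k(l+1+w)}\|u\|$.

For $Y\Delta u$ this is the induction hypothesis. The operator $Y_j'$ belongs to $Y(\g_{w+1})$, so \eqref{eq.Bern} applies to it with exponent $l$. Moreover $X_j$ maps $H^l$ to $H^{l-1}$ by \eqref{eq.Schur}. If $w+2\le r$, then $Y_j''\in Y(\g_{w+2})$, and \eqref{eq.Bern} applies with exponent $l-1$. If $w+2>r$, then $l=1$, and \eqref{eq.bound} gives $\|Y_j''u\|\lesssim|u|_1\lesssim2^{kr}\|u\|$. This proves the claim.

We know that $Yu\in H^1$ and that $W$ is dense in $H^1$. So \eqref{eq.DY} shows that $Yu\in\Dom(\Delta)$, and that the right hand side equals $\Delta Yu$. This is \eqref{eq.Bern} with exponent $l+1$.
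\end{proof}

\subsection{Proof of part (1) of the Main Theorem}\label{ss.module}
We return to $E$ and use the local-global principle \cite{Pie}, \cite[Theorem 4.2]{KL}: a closed, densely defined symmetric operator is self-adjoint and regular if all its localizations are self-adjoint.

Let $\nabla$ be the column of the $X_j$, or the column of all $Y_\al$, defined on $\sF$. Let $\nabla'$ be the corresponding row. By Corollary \ref{c.Fr} the closure of $\left(\begin{smallmatrix}0&\nabla'\\ \nabla&0\end{smallmatrix}\right)$ is self-adjoint and regular. So $\overline\nabla$ is regular and equals $(\nabla')^*$, and its domain is the intersection of the domains of its entries. We define $\Delta=\nabla^*\overline\nabla$ in the first case and $N=1+\nabla^*\overline\nabla$ in the second. These operators are self-adjoint and regular, and they induce the operators with the same names in $H$. The operators $X_j\Lambda^{-1}$ and $Y_\al N^{-1/2}$ are adjointable.

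Two elementary facts transfer the remaining estimates to $E$.
\begin{enumerate}
\item[(i)] If a densely defined module map has a densely defined formal adjoint and is bounded on $H$, then it extends to an element of $\sL(E)$.
\item[(ii)] Let $T\in\sL(E)$, and let $D\ge1$ be self-adjoint and regular. If $D^{s'}T$ is everywhere defined and bounded on $H$, and $0\le s<s'$, then $TE\subset\Dom(D^s)$ and $D^sT\in\sL(E)$. Indeed, $D^s(1+D/\nu)^{-s}T$ converges in norm as $\nu\to\infty$.
\end{enumerate}

By Lemma \ref{l.hypo} and (ii), $N^{1/2}\Lambda^{-L}$ is adjointable, and hence so is $Y_\al\Lambda^{-L}$. Let $0\le s<r+1-w_\al$. Proposition \ref{p.order} and (ii) show that $Y_\al$ maps $E^L$ into $E^s$. By (i), $\Lambda^sY_\al\Lambda^{-s-w_\al}$ extends to an adjointable operator. As $Y_\al$ is closed, it maps $E^{s+w_\al}$ into $E^s$. Thus $E^m\subset\Dom(X^I)$ and $X^I\Lambda^{-m}\in\sL(E)$ for $|I|\le m\le r$.

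It remains to treat $r=1$, $m=2$, where $\Lambda^2=N$. By (i), $Z_{\al\be}N^{-1/2}$ is adjointable. Hence so is the operator in parentheses in the identity
\[
Y_\be N^{-1}=N^{-1/2}\bigl(N^{-1/2}Y_\be+N^{-1/2}[N,Y_\be]N^{-1}\bigr),
\]
where the commutator is given by \eqref{eq.NY}. The identity holds on $H$, hence on $E$. So $X_j$ maps $E^2$ into $E^1$, and $\Lambda X_j\Lambda^{-2}\in\sL(E)$.

In all cases $\Dom(\Delta)\subset\bigcap_j\Dom(X_j^2)$. The opposite inclusion is clear, and on this domain $\Delta=\sum X_j^2$. Since powers of $\Delta$ are sums of monomials, we also get $\bigcap_{|I|=m}\Dom(X^I)\subset E^m$. This proves part (1) and Theorem \ref{t.1}. \qed

\begin{remark}\label{r.rep}
A unitary representation of $G$ is a system of step $r'$ for every $r'\ge r$, with $C_0=0$ and $\sF$ the space of smooth vectors. Its scale $H^s$ does not depend on $r'$. So Proposition \ref{p.order} holds for all $t$, the space $\bigcap H^s$ consists of the smooth vectors, and $\bigcup H^s$ consists of the distribution vectors. In this case one may rescale with any $\eps>0$.
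\end{remark}

\section{Limits of the rescaled systems}\label{s.lim}

In this section we work in $H$. The elements of $\sA$ are bounded on $H^1$, hence on $H^t$ for $|t|\le1$. By Proposition \ref{p.order},
\begin{equation}\label{eq.Pbdd}
P:H^t\to H^{t-m}\quad\text{is bounded for }|t-m|<1.
\end{equation}

\subsection{The limit representations}
Fix a free ultrafilter on $\mathbb N$ and a sequence $\eps=\eps_\nu\to0$ in $(0,1]$. Limits in $\nu$ are taken along the ultrafilter. A bounded sequence $(x_\nu)$ in $H$ defines a vector $[x_\nu]$ in the ultrapower of $H$.

We call a bounded sequence \emph{localized} if $x_\nu\in1_{[0,t]}(\eps\Lambda)H$ for some fixed $t$. Let $H_\Pi$ be the closure of the space of classes of localized sequences. A sequence is \emph{tight} if its class lies in $H_\Pi$. This is the case whenever $\|(\eps\Lambda)^sx_\nu\|$ is bounded for some $s>0$, and in particular whenever $|x_\nu|_{1,\eps}$ is bounded.

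\begin{lemma}\label{l.limit}
There is a unitary representation $\Pi$ of $G$ on $H_\Pi$ with the following properties.
\begin{enumerate}
\item Let $(x_\nu)$ be tight, $x_\nu\in\Dom(Y_\al)$, and let $(Y_{\al,\eps}x_\nu)$ be bounded. Then $[x_\nu]\in\Dom(\Pi(y_\al))$, and $\Pi(y_\al)[x_\nu]$ is the orthogonal projection of $[Y_{\al,\eps}x_\nu]$ onto $H_\Pi$. Every smooth vector has a representative in $W$ for which all sequences $(Y_{\al,\eps}x_\nu)$ are tight.
\item Put $\Lambda_\Pi=(\sum_j\Pi(y_j)^2)^{1/2}$. Then $\phi(\Lambda_\Pi)[x_\nu]=[\phi(\eps\Lambda)x_\nu]$ for $\phi\in C_0[0,\infty)$ and tight $(x_\nu)$.
\item The termwise action of $A$ preserves $H_\Pi$ and commutes with $\Pi$.
\item Put $P_\Pi=\sum_{|I|=m}a_I\Pi(y^I)$. Then $[\eps^mPx_\nu]=P_\Pi[x_\nu]$ for localized $(x_\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{l.hypo} localized sequences are bounded in $|\cdot|_{1,\eps}$. A sequence which is bounded in this norm differs from $(1+\tau^2N_\eps)^{-1}x_\nu$ by $O(\tau)$. So $H_\Pi$ is the closure of the range of the positive operator $[N_\eps^{-1}]$. The restriction of this operator to $H_\Pi$ is the inverse of a self-adjoint operator $N_\infty\ge1$.

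Each $x\in\Dom(N_\infty)$ has a representative which is bounded in $|\cdot|_{2,\eps}$. Put $Y_{\al,\infty}x=[Y_{\al,\eps}x_\nu]$. This is well defined because $\|Y_{\al,\eps}x_\nu\|^2\le\|N_\eps x_\nu\|\,\|x_\nu\|$. By Lemma \ref{l.N}, $Y_{\al,\infty}$ maps $\Dom(N_\infty)$ boundedly into $\Dom(N_\infty^{1/2})$. The form of $N_\infty$ is $\|x\|^2+\sum\|Y_{\al,\infty}x\|^2$. By \eqref{eq.scale}, the relation \eqref{eq.rel} holds in the limit with $Z_{\al\be}=Y_\infty([y_\al,y_\be])$ for \emph{all} $\al$ and $\be$.

Hence \eqref{eq.NY} holds for the limit operators, and its right hand side is a quadratic polynomial in them. The identity
\[
N_\infty Y_{\be,\infty}x=Y_{\be,\infty}N_\infty x+[N_\infty,Y_{\be,\infty}]x
\]
now shows by induction on $k$ that each $Y_{\be,\infty}$ maps $\Dom(N_\infty^{(k+1)/2})$ into $\Dom(N_\infty^{k/2})$. So $\g$ is represented on the invariant domain $\bigcap_k\Dom(N_\infty^k)$, on which $1+\sum Y_{\al,\infty}^2$ is essentially self-adjoint. By Nelson's theorem \cite[Theorem 5]{Nel} this representation integrates to a unitary representation $\Pi$. The invariant domain is the space of smooth vectors, and it is a core for each $\Pi(y_\al)$. Testing against smooth vectors gives (1).

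(2) The termwise functional calculus of $\eps\Lambda$ defines a self-adjoint operator $\Lambda_\infty\ge0$ in $H_\Pi$. The localized classes form a core for $\Lambda_\infty^2$. For localized $(x_\nu)$ the sequence $(X_{j,\eps}x_\nu)$ is bounded in $|\cdot|_{1,\eps}$ by Lemma \ref{l.hypo}. So (1) gives $\sum\Pi(y_j)^2x=\Lambda_\infty^2x$. The operator $\sum\Pi(y_j)^2$ is symmetric, hence it equals $\Lambda_\infty^2$.

(3) Let $a\in\sA$ and let $(x_\nu)$ be localized. Then $\|\eps\Lambda ax_\nu\|$ is bounded, so $A$ preserves $H_\Pi$. Since $[X_{j,\eps},a]\to0$, part (1) gives $\Pi(y_j)ax=a\Pi(y_j)x$. By (2) these vectors $x$ form a core for $\Lambda_\Pi$, hence for $\Pi(y_j)$. So $a$ commutes with the groups $\Pi(\exp ty_j)$, which generate $\Pi(G)$.

(4) Let $|I|\le r$. Proposition \ref{p.order} for the rescaled system shows that $(1+\eps\Lambda)^{1/2}X_\eps^Ix_\nu$ is bounded. So all these sequences are tight, and (1) can be applied repeatedly. The terms of lower order carry a positive power of $\eps$.
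\end{proof}

\subsection{The cone as the support of the limits}
We regard $\Pi$ as a representation of the separable $C^*$-algebra $A\otimes C^*(G)$. Since $C^*(G)$ is of type I, the spectrum of this algebra is $\widehat A\times\widehat G$, and its points are the representations $\sigma\otimes\pi$. We use two standard facts \cite{Dix}.

First, a representation on a separable Hilbert space is a direct integral of irreducible ones, almost all of which are weakly contained in it.

Second, let $p$ be a hermitian matrix over the algebraic tensor product of $A$ with the enveloping algebra of $\g$. If $p\ge0$ on the smooth vectors of a representation, then the same holds in every weakly contained representation. Indeed, the inequality is equivalent to the positivity of the images of the matrices $f^*pf$ over $A\otimes C^*(G)$, for $f\in C_c^\infty(G)$.

Let $\Sigma\subset\widehat A\times\widehat G$ be the closed set of irreducible representations which are weakly contained in the direct sum of all the $\Pi$, for all sequences $\eps_\nu\to0$.

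\begin{prop}\label{p.cone}
$\Gamma=\{(\sigma,\pi)\in\Sigma:\pi\text{ is nontrivial}\}$.
\end{prop}

\begin{proof}
By Lemma \ref{l.limit} (1) we have $a+\Pi(q)\ge e(a,q)$ on smooth vectors. So every point of $\Sigma$ satisfies \eqref{eq.cone}.

Conversely, let $(\sigma,\pi_\xi)\notin\Sigma$, where $\pi_\xi$ is the representation attached to the coadjoint orbit of $\xi\in\g^*$. The map $\xi\mapsto\pi_\xi$ is continuous \cite{Kir}. Hence there are an ideal $\mathcal I\subset A$ with $\sigma(\mathcal I)\ne0$ and an invariant open set $\Omega\ni\xi$ with the following property: for every $(\sigma',\pi_\eta)\in\Sigma$, either $\sigma'(\mathcal I)=0$ or the orbit of $\eta$ misses $\Omega$.

Choose $b\in\mathcal I$ with $0\le b\le1$ and $\|\sigma(b)\|=1$, and put $a=1-b$. Choose $q$ as in Lemma \ref{l.box}. Then the left hand side of \eqref{eq.cone} is less than $1$ at $(\sigma,\pi_\xi)$. By Lemma \ref{l.Mad} it is at least $1$ at every point of $\Sigma$. Decomposing into irreducibles, we get $a+\Pi(q)\ge1$ for every $\Pi$. By Corollary \ref{c.Fr} this form inequality holds on $\bigcap_\al\Dom(\Pi(y_\al))$.

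Now choose $\eps_\nu\to0$ and unit vectors $x_\nu\in W$ for which the form defining $e_\eps(a,q)$ tends to $e(a,q)$. The $v_l$ in $q$ form a basis of $\g$, so $|x_\nu|_{1,\eps}$ is bounded. Thus $[x_\nu]$ is a unit vector in $H_\Pi$, and Lemma \ref{l.limit} (1) gives $e(a,q)\ge1$. So $(\sigma,\pi_\xi)$ violates \eqref{eq.cone}.
\end{proof}

\section{The maximal estimate}\label{s.max}

\subsection{The fundamental estimate}
For a nontrivial irreducible representation $\pi$ let $w(\pi)$ be the largest $w$ with $\pi(\g_w)\ne0$. By Schur's lemma $\g_{w(\pi)}$ acts by scalars.

We note that $\Lambda_\pi=(\sum\pi(y_j)^2)^{1/2}$ is bounded below by a positive constant. Indeed, by Remark \ref{r.rep} we may apply Lemma \ref{l.hypo} at any scale $\eps=1/t$. This gives $\|\pi(y_\al)v\|\lesssim t^{w_\al}\|v\|$ for $v\in1_{[0,t]}(\Lambda_\pi)H_\pi$. If $\pi(y_\al)$ is a nonzero scalar, this forces $v=0$ for small $t$.

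\begin{prop}\label{p.fund}
Assume that $P_{\sigma,\pi}$ is injective on distribution vectors for every $(\sigma,\pi)\in\Gamma$. Let $P$ extend to bounded maps $H^t\to H^{t-m}$ for all $t$ in an open interval which contains $s_-$ and $s>s_-$. If $u\in H^{s_-}$ and $Pu\in H^{s-m}$, then $u\in H^s$ and
\[
\|u\|_s\le C\bigl(\|Pu\|_{s-m}+\|u\|_{s_-}\bigr).
\]
\end{prop}

\begin{proof}
Choose $t_-<s_-<s<s_+<t_+$ in the interval. Put $\omega(l)=\min(2^{ls_-},2^{ls_+})$, so that $\omega(l)\omega(l')\le\omega(l+l')$. For $u\in H^{s_-}$ the quantities
\[
u_j^*=\sup_k\omega(k-j)\|Q_ku\|,\qquad f_j^*=\sup_k\omega(k-j)2^{-km}\|Q_kPu\|
\]
are finite. We claim that there are $C$ and $j_0$ such that
\begin{equation}\label{eq.key}
\|Q_ju\|\le\tfrac12u_j^*+Cf_j^*\qquad\text{for all }j\ge j_0\text{ and }u\in H^{s_-}.
\end{equation}

The proposition follows from this. For $k\ge j_0$, \eqref{eq.key} and the inequality for $\omega$ give $\omega(k-j)\|Q_ku\|\le\frac12u_j^*+Cf_j^*$. For $k<j_0$ the left hand side is at most $C2^{-js_+}\|u\|_{s_-}$. Hence
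\[
\|Q_ju\|\le u_j^*\le C\bigl(f_j^*+2^{-js_+}\|u\|_{s_-}\bigr).
\]
The sequence $\omega(l)2^{-ls}$ is summable over $\mathbb Z$. So Young's inequality gives $\sum4^{js}(f_j^*)^2\le C\|Pu\|_{s-m}^2$, and the assertion follows.

Suppose that \eqref{eq.key} is false. Then there are $j_\nu\to\infty$ and $u_\nu\in H^{s_-}$ such that, with $\eps=2^{-j_\nu}$,
\begin{equation}\label{eq.bad}
\|Q_{j_\nu}u_\nu\|=1,\qquad\|Q_{j_\nu+l}u_\nu\|\le\frac2{\omega(l)},\qquad\eps^m\|Q_{j_\nu+l}Pu_\nu\|\le\frac{2^{lm}}{\nu\,\omega(l)}.
\end{equation}
Let $\Pi$ be the limit representation for this sequence. Choose $\phi\in C_c(\frac12,2)$ such that the functions $\phi_l(t)=\phi(2^{-l}t)$, $l\in\mathbb Z$, form a partition of unity on $(0,\infty)$. Put
\[
v_l=[\phi_l(\eps\Lambda)u_\nu]\in H_\Pi.
\]
By \eqref{eq.bad} we have $\|v_l\|\le C/\omega(l)$ and $v_0+v_1\ne0$. By Lemma \ref{l.limit} (2), $v_l$ lies in the spectral subspace of $\Lambda_\Pi$ for $[2^{l-1},2^{l+1}]$, and
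\begin{equation}\label{eq.compat}
\phi_k(\Lambda_\Pi)v_l=\phi_l(\Lambda_\Pi)v_k.
\end{equation}

Fix $k$. The boundedness of $P$ on $H^{t_\pm}$ gives
\[
\|\phi_k(\eps\Lambda)\eps^mP\phi_l(\eps\Lambda)u_\nu\|\le C_k\min(2^{lt_-},2^{lt_+})/\omega(l).
\]
This bound is summable in $l$ and independent of $\nu$. The sum of these vectors over $l$ is $\phi_k(\eps\Lambda)\eps^mPu_\nu$, which tends to zero by \eqref{eq.bad}. So Lemma \ref{l.limit} (4) gives the absolutely convergent identity
\begin{equation}\label{eq.limiteq}
\sum_l\phi_k(\Lambda_\Pi)P_\Pi v_l=0,\qquad k\in\mathbb Z.
\end{equation}

The components of the $v_l$ generate a separable subrepresentation of $A\otimes C^*(G)$. Write it as $\int^\oplus\sigma_z\otimes\pi_z\,d\mu(z)$ with $(\sigma_z,\pi_z)\in\Sigma$, and decompose $v_l=\int^\oplus v_{l,z}\,d\mu(z)$. For almost all $z$ the spectral localization of the $v_l$ and the countably many relations \eqref{eq.compat} and \eqref{eq.limiteq} hold in the fibre over $z$. Also $\|v_{l,z}\|$ grows at most exponentially in $|l|$ for almost all $z$. Choose such a $z$ with $v_{0,z}+v_{1,z}\ne0$.

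Then $\Lambda_{\pi_z}\ne0$. So $\pi_z$ is nontrivial, and $(\sigma_z,\pi_z)\in\Gamma$ by Proposition \ref{p.cone}. As $\Lambda_{\pi_z}$ is bounded below, $v_{l,z}=0$ for all sufficiently negative $l$. Hence $v=\sum_lv_{l,z}$ converges as a distribution vector. By \eqref{eq.compat}, $\phi_l(\Lambda_{\pi_z})v=v_{l,z}$, so $v\ne0$. By \eqref{eq.limiteq}, $\phi_k(\Lambda_{\pi_z})P_{\sigma_z,\pi_z}v=0$ for all $k$. Thus $P_{\sigma_z,\pi_z}v=0$, contrary to the assumption.
\end{proof}

\subsection{From smooth vectors to distribution vectors}
For commutative or type I coefficients, results of the following kind are known \cite{HN85,Heb,Moh1}. Here the lemma follows directly from Proposition \ref{p.fund}.

\begin{lemma}\label{l.dist}
If all symbols $P_{\sigma,\pi}$, $(\sigma,\pi)\in\Gamma$, are injective on smooth vectors, then they are all injective on distribution vectors.
\end{lemma}

\begin{proof}
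Otherwise choose $(\sigma,\pi)\in\Gamma$ and a distribution vector $v\ne0$ with $P_{\sigma,\pi}v=0$, such that $w(\pi)$ is minimal. We regard the operators $1\otimes\pi(y_\al)$ as a weakly nilpotent system on which $A$ acts through $\sigma$. Let $e'$ and $\Gamma'$ be its lower bounds and its cone.

Since $(\sigma,\pi\circ\delta_\eps)\in\Gamma$ for all $\eps$, we have $e'\ge e$. Hence $\Gamma'\subset\Gamma$.

Let $(\sigma',\pi')\in\Gamma'$. We claim that $w(\pi')<w(\pi)$. If not, choose $y\in\g_{w(\pi')}$ with $\pi'(y)=1$, and let $q$ consist of the single pair $(y,1)$. Then $\pi(y)$ is a scalar, possibly zero, and so $e'(0,q)=1$. But $\pi'(q)=0$, which contradicts \eqref{eq.cone}.

By minimality, the symbols at all points of $\Gamma'$ are injective on distribution vectors. By Remark \ref{r.rep}, $P_{\sigma,\pi}$ is bounded from $H^t$ to $H^{t-m}$ for all real $t$. Proposition \ref{p.fund}, applied to this system, shows that $v\in H^s$ for all $s$. So $v$ is smooth, a contradiction.
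\end{proof}

\subsection{Closedness, regularity and self-adjointness}

\begin{proof}[Proof of Theorem \ref{t.main} \textup{(2)} and \textup{(3)}]
By part (1) the column
\[
T=\begin{pmatrix}\Lambda^{-m}\\P\Lambda^{-m}\end{pmatrix}
\]
is adjointable and injective, and its range is the graph of $P$. So (a) holds if and only if $T$ is bounded below, that is, if and only if $T^*T$ is invertible. This is equivalent to (b). It is also equivalent to the estimate
\begin{equation}\label{eq.max}
\|u\|_m^2\le C(\|u\|^2+\|Pu\|^2),\qquad u\in H^m.
\end{equation}

Assume \eqref{eq.max}. Multiply by $\eps^{2m}$ and insert localized sequences. By Lemma \ref{l.limit} we obtain $\|\Lambda_\Pi^mv\|^2\le C\|P_\Pi v\|^2$ for all localized classes $v$, and by density for all smooth vectors. This is a polynomial inequality, so it passes to $\Gamma$ by Proposition \ref{p.cone}. Since $\Lambda_\pi$ is bounded below, (c) follows.

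Assume (c). By Lemma \ref{l.dist} and \eqref{eq.Pbdd} we can apply Proposition \ref{p.fund} with $s=m$ and $s_-=m-\frac12$. Absorbing $\|u\|_{m-1/2}$ by interpolation gives \eqref{eq.max}. This proves (2).

For (3), let $V_1,V_2$ be the components of the isometry $T(T^*T)^{-1/2}$. Both $V_1=\Lambda^{-m}(T^*T)^{-1/2}$ and $V_1^*$ have dense range. Hence $V_1=U|V_1|$ with $U$ unitary, and $|V_1|=(1-V_2^*V_2)^{1/2}$ has dense range \cite[Proposition 3.8]{Lan}. By \cite[Theorem 10.4]{Lan} the operator $V_2|V_1|^{-1}=PU$ is regular. So $P$ is regular.

Let $P$ be symmetric. By \eqref{eq.Pbdd}, duality and interpolation, it extends to bounded maps $H^t\to H^{t-m}$ for $-1<t<m+1$. Proposition \ref{p.fund} with $s_-=0$ and $s=m$ shows that the adjoint of $P$ in $H$ has domain $H^m$. So the bounded transform of $P$ is self-adjoint on $H$, hence on $E$. Therefore $P$ is self-adjoint.
\end{proof}

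\section{Applications}\label{s.appl}

\subsection{The sum of two operators}
In this and the next subsection we take $A=\C$.

\begin{cor}\label{c.sum}
Suppose that $X_1=S\sigma_1$ and $X_2=T\sigma_2$ are the generators of a weakly nilpotent system in $E\oplus E$. Then $S+T$ and $S-T$ are both closed on $\Dom(S)\cap\Dom(T)$ if and only if $\pi(y_1)+i\pi(y_2)$ is injective on smooth vectors for all $\pi\in\Gamma$. In this case both operators are self-adjoint and regular.
\end{cor}

\begin{proof}
We have $X_1\pm iX_2=\left(\begin{smallmatrix}0&S\mp T\\S\pm T&0\end{smallmatrix}\right)$, so the first claim is part (2) of the Main Theorem. For the second, apply part (3) to the closed symmetric operator $\left(\begin{smallmatrix}0&X_1-iX_2\\X_1+iX_2&0\end{smallmatrix}\right)$.
\end{proof}

For $r=1$ the cone consists of nontrivial characters of $\R^2$, and the condition holds automatically. This is \cite[Theorem 1.1]{LM}. Likewise, Theorem \ref{t.1} for $r=1$ gives the theorem on $S^2+T^2$ in \cite[Section 5]{LM}.

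\subsection{A zero-one law in step two}
Let $\g$ be the Heisenberg algebra, with $y_3=[y_1,y_2]$, and let $S$, $T$, $Z=i[S,T]$ be a system of step two. Apart from the domain condition, this means that $[S,Z]$ and $[T,Z]$ are bounded relative to $S$, $T$ and $Z$. Let $\pi_\pm$ be the Schr\"odinger representations with $\pi_\pm(y_3)=\pm1$. Part (1) below is the abstract form of a theorem of Folland and Stein \cite{FS}.

\begin{theorem}\label{t.steptwo}
\textup{(1)} For $\mu\in\C$ the operator $S^2+T^2-\mu Z$ fails to be closed on $\Dom(S^2)\cap\Dom(T^2)$ if and only if, for one choice of the sign, $\pi_\pm\in\Gamma$ and $\pm\mu\in\{1,3,5,\dots\}$.

\textup{(2)} The following are equivalent.
\begin{enumerate}
\item[(a)] $S-iT$ is closed on $\Dom(S)\cap\Dom(T)$.
\item[(b)] $\pi_+\notin\Gamma$.
\item[(c)] For every $\theta>0$ there is $C_\theta$ such that
\[
\inn{x,Zx}\le\theta\bigl(\dl{Sx}+\dl{Tx}\bigr)+C_\theta\dl x,\qquad x\in\sF.
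\]
\item[(d)] The inequality in \textup{(c)} holds for some $\theta<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Up to dilation, a nontrivial irreducible representation is a character or one of $\pi_\pm$. In $\pi_\pm$ the operator $y_1^2+y_2^2$ is the harmonic oscillator, with eigenvalues $1,3,5,\dots$. So (1) follows from the Main Theorem. The equivalence of (a) and (b) follows in the same way from $(y_1+iy_2)(y_1-iy_2)=y_1^2+y_2^2-y_3$.

Assume (b). By (1) and part (3) of the Main Theorem, $\Delta-\mu Z$ is self-adjoint on $H^2$ for all $\mu\ge0$. So $Z$ is bounded relative to these operators, locally uniformly in $\mu$. By the Kato--Rellich theorem, the set of $\mu\ge0$ for which $\Delta-\mu Z$ is bounded below is open and closed. It contains $0$, so it is all of $[0,\infty)$. Since $W^2\subset H^2$ is dense in $W$, we obtain (c).

Clearly (c) implies (d). Finally, (d) implies (a), because $\dl{(S-iT)x}=\dl{Sx}+\dl{Tx}-\inn{x,Zx}$ on $\sF$, and $\sF$ is a joint core for $S$ and $T$.
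\end{proof}

Apply this to the pair in Corollary \ref{c.sum}, for which $Z=\operatorname{diag}(1,-1)(ST+TS)$. We see that in step two the sums $S\pm T$ are both self-adjoint and regular on $\Dom(S)\cap\Dom(T)$ exactly when the anticommutator has form bound zero relative to $S^2+T^2$.

\subsection{Kasparov modules}
Assume that $E$ is countably generated and graded, and that $P$ is odd, symmetric and satisfies condition (c) of the Main Theorem. Let $\sA_0\subset\sL(E)$ be a $*$-algebra of even operators which commute with the $a_I$. Assume that the iterated commutators of each $a\in\sA_0$ with the $X_j$ are defined and bounded up to length $m$, and that $a\Lambda^{-1}$ is compact.

\begin{cor}
The operator $P(1+P^2)^{-1/2}$ defines a class in $KK(\overline{\sA_0},B)$. For $m=1$, $(\sA_0,E,P)$ is an unbounded Kasparov module.
\end{cor}

\begin{proof}
By the Main Theorem, $P$ is self-adjoint and regular with domain $E^m$. So $a(P\pm i)^{-1}=a\Lambda^{-m}\cdot\Lambda^m(P\pm i)^{-1}$ is compact. The element $a$ preserves $E^m$, and $[P,a]\Lambda^{1-m}$ is bounded. By \eqref{eq.max} and the Heinz inequality, $[P,a](1+P^2)^{-(m-1)/2m}$ is bounded. These are the conditions for an unbounded cycle of higher order, and the bounded transform of such a cycle is a Kasparov module \cite[Appendix A]{GM}.
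\end{proof}

\subsection{Comparison to the results for vector fields}\label{ss.vf}
Let $M$ be a closed manifold with smooth vector fields satisfying H\"ormander's condition, and let $A=C(M)$. Let $\g$ be free nilpotent of large step. For $v\in\g$ let $V(v)$ be the corresponding combination of iterated brackets. We take $Y(v)$ to be $-i$ times the Lie derivative along $V(v)$ on half-densities.

The Helffer--Nourrigat cone $\mathcal C\subset M\times\g^*$ consists of the limits of the pairs $(x_\nu,\eta_\nu\circ V\circ\delta_{\eps_\nu})$ with $\eta_\nu\in T^*_{x_\nu}M$ and $\eps_\nu\to0$. It is closed and invariant under the coadjoint action \cite{HN85,AMY}.

Where $u=|u|e^{i\psi}$ does not vanish, we have
\[
|(Y(v)-c)u|^2\ge\bigl(d\psi(V(v))-c\bigr)^2|u|^2.
\]
Hence $e(a,q)\ge\inf_{\mathcal C}(a+q)$ whenever the $v_l$ span $\g$. If $(x,\xi)\notin\mathcal C$, then Lemma \ref{l.box} provides $a$ and $q$ with $a+q\ge1$ on $\mathcal C$, $a(x)=0$ and $\inf\spec\pi_\xi(q)<1$. So every point of $\Gamma$ comes from $\mathcal C$. The Main Theorem therefore shows that injectivity of the symbol on the Helffer--Nourrigat cone implies the maximal estimate. On closed manifolds this is the main implication of \cite[Theorem A]{AMY}.

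\appendix
\section{Two lemmas on coadjoint orbits}

Here $\g$ is any nilpotent Lie algebra. For the facts from Kirillov's theory which we use, see \cite{Kir,CG}.

\begin{lemma}\label{l.Mad}
Let $\mathcal O$ be the coadjoint orbit of $\xi$. Then $\inf\spec\pi_\xi(q)\ge\inf_{\mathcal O}q$ for every quadratic expression $q$.
\end{lemma}

\begin{proof}
Let $\mathfrak k$ be a polarization at $\xi$, with group $K$. Then $\xi+\mathfrak k^\perp\subset\mathcal O$. We realize $\pi=\pi_\xi$ by left translation on functions on $G$ with $u(g\exp k)=e^{-i\xi(k)}u(g)$ for $k\in\mathfrak k$. For a smooth vector $u$ and a point $g$ with $u(g)\ne0$, define $\eta_g\in\g^*$ by
\[
\eta_g(v)=\operatorname{Re}\frac{(\pi(v)u)(g)}{u(g)}.
\]
Then $\eta_g(\Ad(g)k)=\xi(k)$ for $k\in\mathfrak k$, so $\eta_g\in\mathcal O$. Moreover
\[
\sum_l|((\pi(v_l)-c_l)u)(g)|^2\ge q(\eta_g)|u(g)|^2.
\]
Integrate over $G/K$.
\end{proof}

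\begin{lemma}\label{l.box}
Let $\Omega\subset\g^*$ be open and invariant, and let $\xi\in\Omega$. There is a basis $(v_l)$ of $\g$ such that the expression $q=(v_l,\xi(v_l))_l$ satisfies
\[
\{\eta:q(\eta)\le1\}\subset\Omega,\qquad\inf\spec\pi_\xi(q)<1.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim\g$. The cases of dimension $0$ and $1$ are clear.

Suppose first that $\xi(z)=0$ for some central $z\ne0$. Choose a basis for $\g/\R z$ and $\Omega\cap z^\perp$ by induction, lift it to $\g$, and add the vector $\lambda z$. The operator $\pi_\xi(q)$ is the same as for the quotient. As $\lambda\to\infty$, the compact sets $\{q\le1\}$ decrease to the corresponding set in $z^\perp$. So they lie in $\Omega$ for large $\lambda$.

Otherwise the centre is spanned by an element $z$ with $\xi(z)=1$. By Kirillov's lemma there are $x,y\in\g$ with $[x,y]=z$, such that the centralizer $\g_0$ of $y$ is an ideal and $\g=\R x\oplus\g_0$. Moreover $\pi_\xi$ is induced from the representation $\pi_0$ attached to $\xi|_{\g_0}$.

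Let $\Omega_0\subset\g_0^*$ be the image of $\Omega\cap\{\eta(z)\ne0\}$ under restriction. It is open and invariant. Its preimage lies in $\Omega$, because $\exp ty$ fixes $\eta|_{\g_0}$ and shifts $\eta(x)$ by $\pm t\eta(z)$. Choose a basis for $\g_0$ and $\Omega_0$ by induction, with expression $q_0$, and add the vector $\mu x$. Then $\{q\le1\}\subset\Omega$ for every $\mu>0$.

Take a smooth unit vector $v$ with $\inn{v,\pi_0(q_0)v}<1$. Realize $\pi_\xi$ on $L^2(\R,H_{\pi_0})$. There $b\in\g_0$ acts at the point $t$ by $\pi_0(\Ad(\exp(-tx))b)$, and $x$ acts by a multiple of $\partial_t$. Let $u(t)=f(t)v$, where $f\in C_c^\infty(\R)$ has $L^2$-norm one. If $f$ is supported close enough to $0$, then $\inn{u,\pi_\xi(q_0)u}<1$. With $f$ fixed, the additional term $\mu^2\|(\pi_\xi(x)-\xi(x))u\|^2$ is arbitrarily small for small $\mu$.
\end{proof}

\end{document}
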